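\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mes}{mes}
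\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\intr}{int}

\title{Every dispersing Fermi--Ulam model is ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A particle bounces between two walls whose distance $\ell$ is a periodic, piecewise $C^{2+\alpha}$ function of time. We prove that if $\ell''>0$ almost everywhere, then the system is recurrent, ergodic, and has the K-property. The velocity of the moving wall may have any finite number of jumps per period, of either sign. This removes the complexity assumption from the theorem of De Simoi and Dolgopyat and solves their problem on walls with several singular points. In place of a Growth Lemma, we show that an invariant set has locally finite perimeter and that this perimeter vanishes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

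In the Fermi--Ulam model a point mass moves freely on a segment and is reflected elastically at its two ends. One end is fixed at $z=0$. The other is at $z=-\ell(t)$, where $\ell$ is positive, continuous and $1$-periodic. Ulam \cite{U} proposed the model as a test of Fermi's mechanism of stochastic acceleration \cite{F49}. For sufficiently smooth $\ell$, invariant curves keep the energy bounded \cite{LL,P}. When $\ell'$ has jumps, unbounded orbits may exist \cite{Z}, and it is natural to ask how a typical orbit behaves.

De Simoi and Dolgopyat studied walls with one jump of $\ell'$ per period. In \cite{DD12} they showed that the motion at large energy is governed by a sawtooth map with parameter
\[
\Delta=\ell(0)\,[\ell'(0+)-\ell'(0-)]\int_0^1\ell^{-2}\,dt ,
\]
and they proved recurrence when this map is hyperbolic. In \cite{DD25} they called a model \emph{dispersing} if $\ell''$ is bounded below by a positive constant wherever it is defined. Their main theorem says that a dispersing model of class $C^5$ with one jump is ergodic, provided that it is \emph{regular at infinity}. This is a condition on the complexity of the sawtooth map, which they verify for $|\Delta|>1/2$ and for all but countably many other values. They leave open whether it can be dropped. They also ask about walls with several jumps, and point out that for jumps of the opposite sign their expansion estimate may fail and recurrence is not known (Problem (I) in Section~9 of the arXiv version).

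We answer both questions, for a somewhat larger class of walls. Let $\fB\subset\bR$ be a discrete $1$-periodic set of \emph{break times}, with $0\in\fB$. The closed intervals between consecutive break times are called \emph{pieces}.

\begin{mydef}
A Fermi--Ulam model is \emph{weakly dispersing} if $\ell$ is $C^{2+\alpha}$ on each piece, for some $\alpha\in(0,1]$, and $\kappa:=\ell''$ is positive almost everywhere.
\end{mydef}

Nothing is assumed about the jumps of $\ell'$ at the break times.

A collision with the moving wall is described by its time $r$ modulo $1$ and by the outgoing velocity $w$ relative to the wall. The \emph{collision map} $F$ acts on $X=(\bT\setminus\fB)\times(0,\infty)$, where $\bT=\bR/\bZ$, and preserves the infinite measure $d\mu=w\,dr\,dw$. The \emph{period map} $P$ sends the position and velocity $(z,v)$ at time $0$ to their values at time $1$. It preserves the area $\mes=dz\,dv$. The model is \emph{recurrent} if these maps are conservative. Following \cite{Pa}, an invertible measure preserving map $T$ is a \emph{K-automorphism} if there is a $\sigma$-algebra $\fA$, on which the measure is $\sigma$-finite, such that modulo null sets
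\[
T^{-1}\fA\subset\fA,\qquad \bigvee_{n\ge0}T^n\fA\ \text{ is the full $\sigma$-algebra},\qquad \bigcap_{n\ge0}T^{-n}\fA\ \text{ is trivial}.
\]

\begin{mthm}
Every weakly dispersing Fermi--Ulam model is recurrent and ergodic. Moreover, both $F$ and $P$ are K-automorphisms.
\end{mthm}

For example, Ulam's piecewise quadratic wall $\ell(t)=1+a(\{t\}-1/2)^2$ is ergodic for every $a>0$. So is any periodic chain of convex parabolic arcs, and so is $\ell(t)=1-a|\sin\pi t|$ for $0<a<1$, where $\ell''$ is not bounded away from zero. The K-property seems to be new also for the models covered by \cite{DD25}. It yields stochastic acceleration in the following form.

\begin{cor}\label{c:main}
In a weakly dispersing model:
\begin{enumerate}
\item almost every orbit is oscillatory, that is, $\limsup w_n=\infty$ and $\liminf w_n<\infty$;
\item for every absolutely continuous distribution of the initial condition, $|v(t)|\to\infty$ in probability as $t\to\infty$.
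\end{enumerate}
\end{cor}

The complexity assumption is needed in \cite{DD25} for the Growth Lemma, which controls the fragmentation of each individual curve. We only estimate fragmentation on average with respect to $\mu$. Measured in a suitable clock, the energy grows at most linearly while stable curves contract exponentially. This is enough to show that, in a compact region, the points whose stable curve is shorter than $\delta$ have measure $O(\delta)$. By Hopf's argument an invariant set then differs from its translate by $\delta$ in measure $O(\delta)$, so it has finite perimeter. A refinement of the same estimate shows that its boundary is both increasing and decreasing at almost every point. Hence the perimeter is zero.

Several ingredients have precedents. The Jacobi coordinates and the cones are those of \cite{DD25}. Our estimate for late singularities is a form of the tail bound in the local ergodic theorem of Sinai--Chernov \cite{SC} and Liverani--Wojtkowski \cite{LW}, and Lemma~\ref{l:ansatz} plays the role of their Ansatz. That theorem was adapted to some infinite measure billiards by Lenci \cite{Le}. We have not seen the formulation through perimeters elsewhere. Recurrence is deduced from the vanishing of the drift of a limit map, as in \cite{DD12}. With several jumps the limit map is only quasiperiodic in the action, so we pass to its hull, as is done for random Lorentz tubes in \cite{CLS}. The step from ergodicity to the K-property follows the method of Canestrari and Lenci \cite{CL}, which rests on a criterion of Miernowski and Nogueira \cite{MN}. We prove all these steps in the form we need. Only textbook results from ergodic theory and geometric measure theory are quoted.

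Sections~\ref{s:hyp} and~\ref{s:sing} describe the linearized dynamics and the singularities. Section~\ref{s:size} bounds the measure of the points with short stable curves. Section~\ref{s:dist} contains the distortion estimate and the form of absolute continuity that we use. The perimeter argument is in Section~\ref{s:local}, recurrence is proved in Section~\ref{s:rec}, and the proof of the Main Theorem is completed in Section~\ref{s:erg}. Section~\ref{s:open} lists what remains open.

\medskip
\noindent\textbf{Constants.} The letters $c,C$ denote positive constants that may change from line to line. They depend on $\ell$ and, from Section~\ref{s:size} on, on two fixed rectangles $U,U'$.

\section{Hyperbolicity}\label{s:hyp}

\subsection{Flights}
From now on ``collision'' means collision with the moving wall. After reflection in the fixed wall, the motion between two collisions is a straight segment in the table $\cD=\{(t,z):|z|<\ell(t)\}$. A point $x=(r,w)\in X$ emits the ray
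\[
z=-\ell(r)+v(t-r),\quad t>r,\qquad\text{where } v=w-\ell'(r).
\]
The ray always meets $\partial\cD$, because if $v=0$ then $\ell'(r)>0$ and so $\ell(r)>\min\ell$. Its first contact with $\partial\cD$ is \emph{singular} if it is tangential or occurs at a break time, and \emph{regular} otherwise. The flight is a \emph{crossing} if it ends on $z=\ell$, and a \emph{recollision} if it ends on $z=-\ell$. After a crossing we apply the symmetry $z\mapsto-z$.

Let $S_n$ be the set of $x\in X$ for which one of the first $n$ contacts is singular, and put $S_0=\emptyset$. By the implicit function theorem, $S_n$ is closed in $X$ and $F^n$ is a $C^1$ diffeomorphism of $X\setminus S_n$ onto its image. We write $x_n=F^nx=(r_n,w_n)$. We let $t_n\in\bR$ be the time of the $n$-th collision, normalized by $t_0\in(0,1)$, and we put
\[
\tau_n=t_{n+1}-t_n,\qquad \kappa_n=\kappa(t_n),\qquad v_n=w_n-\ell'(t_n).
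\]
Time reversal takes a weakly dispersing model to another one. So every statement about the future has a mirror image about the past, in which slopes change sign. The mirror image of $S_n$ is denoted by $S_{-n}$.

\subsection{Unfolding}
Put $\iota_0=1$. Let $\iota_{n+1}=\iota_n$ if the flight from $t_n$ to $t_{n+1}$ is a crossing, and $\iota_{n+1}=-\iota_n$ otherwise. Define integers $\nu_n$ by $\nu_0=0$ and $\nu_n=\nu_{n-1}+\iota_n$. For $t_n\le t<t_{n+1}$ set $\nu(t)=\nu_n$ and
\[
Y(t)=2\nu_n\ell(t)+\iota_n\bigl(-\ell(t_n)+v_n(t-t_n)\bigr).
\]
With the odd integer $p_n=\nu_{n-1}+\nu_n$, the reflection law gives
\begin{equation}\label{e:seam}
Y(t_n\pm)=p_n\ell(t_n),\qquad Y'(t_n\pm)=p_n\ell'(t_n)+\iota_nw_n .
\end{equation}
Thus $Y$ is $C^1$ across collisions, $\nu(t)$ is the integer nearest to $Y/2\ell$, and
\begin{equation}\label{e:newton}
Y''=2\nu\,\ell''
\end{equation}
in the sense of measures. Here $\ell''$ includes its atoms at the break times. The distance $h(t)$ from the particle to the moving wall is the distance from $Y(t)$ to $(2\bZ+1)\ell(t)$.

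Put $\theta=Y/2\ell+1/2\pmod 1$ and $I=(\ell Y'-\ell'Y)/2$. Then \eqref{e:newton} becomes
\begin{equation}\label{e:aa}
\theta'=I/\ell^2,\qquad I'=-\ell\,\ell''\,\psi(\theta),\qquad\text{where }\psi(\theta)=\{\theta\}-\tfrac12 .
\end{equation}
The physical state determines $(\theta,I)$ up to a common sign. We have $2|I|=|\ell v-\ell'z|$, which equals $\ell w$ at a collision, and $dz\,dv=4\,d\theta\,dI$.

\begin{lem}\label{l:apriori}
Along any orbit, up to its first singular contact:
\begin{enumerate}
\item $|I(t)-I(t')|\le C(1+|t-t'|)$ and $|w_{n+1}-w_n|\le C$;
\item $\tau_n|v_n|\le C$, a crossing has $\tau_n\ge c/(1+w_n)$, and a recollision contains a break time;
\item if $w_0\le R$, then $n\le C_R(1+t_n-t_0)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{e:aa} and from the conservation of speed during a flight. A flight moves $z$ by at most $2\max\ell$, and a crossing moves it by at least $2\min\ell$. Since $\ell$ is convex on a piece, the ray stays above $z=-\ell$ until the end of the piece in which it starts. This proves (b). Two consecutive recollisions contain two different break times, so $\tau_k+\tau_{k+1}\ge c/(1+w_k)$ in all cases. Together with (a) this gives (c).
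\end{proof}

\subsection{Jacobi fields and leaves}
Consider a $C^1$ family of orbits, and denote by a dot the derivative in the parameter. The \emph{Jacobi field} $j=\dot Y$ is linear on each flight. Differentiating \eqref{e:seam} and using \eqref{e:newton}, we find
\begin{equation}\label{e:jacobi}
j(t_n)=-\iota_nw_n\dot r_n,\qquad j'(t_n\pm)=\iota_n(\dot w_n\mp\kappa_n\dot r_n).
\end{equation}
Therefore $j$ is continuous and
\begin{equation}\label{e:q}
j''=qj,\qquad q=\sum_n\frac{2\kappa_n}{w_n}\,\delta_{t_n}\ge0 .
\end{equation}
The Wronskian of two Jacobi fields is constant. At $t_n$ it equals $\pm w_n\,dr_n\wedge dw_n$, so $F$ preserves $\mu$.

Put $\|j\|(t)=|j(t)|+|j'(t-)|$. Suppose that $jj'<0$ at some time. By \eqref{e:q}, at all earlier times $jj'<0$ and both $|j|$ and $|j'|$ are nonincreasing. At every earlier collision, \eqref{e:jacobi} gives
\begin{equation}\label{e:slope}
\frac{\dot w_k}{\dot r_k}=\kappa_k+w_k\left|\frac{j'(t_k+)}{j(t_k)}\right|\in(0,\infty),\qquad
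\|j\|(t_k)=(w_k+\kappa_k)|\dot r_k|+|\dot w_k| .
\end{equation}
This applies in particular if $j\not\equiv0$ vanishes at a later time. It also applies before $t_n$ if $0<\dot w_n/\dot r_n<\infty$.

For $n\ne0$ let $\xi_n=r\circ F^n$. This is a $C^1$ submersion on $X\setminus S_n$. A connected component of a level set of $\xi_n$ is called a \emph{leaf of order $n$}. It is \emph{stable} if $n>0$ and \emph{unstable} if $n<0$. These finite order leaves will replace invariant manifolds.

A tangent vector to a stable leaf of order $n$ has $j(t_n)=0$. So the leaf is the graph of an increasing function of $r$. Its slope $s_n$ is continuous on $X\setminus S_n$ and satisfies
\begin{equation}\label{e:sn}
\kappa_0<s_n\le\kappa_0+\frac{w_0}{\tau_0},\qquad |s_n-s_N|\le\frac{w_0}{t_N-t_0}\quad(n\ge N\geq 1).
\end{equation}
To see the second bound, normalize the two Jacobi fields by $j_n(t_0)=j_N(t_0)=1$. Their difference $\phi$ vanishes at $t_0$. Hence $|\phi'(t_0+)|(t_N-t_0)\le|\phi(t_N)|=j_n(t_N)\le1$.

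\section{Singularities}\label{s:sing}

\subsection{Singular curves}
Write a line in the $(t,z)$-plane as $z=u+vt$. The lines through a given corner of $\cD$ form a curve $u=g(v)$, and so do the lines tangent to a given open arc of $\partial\cD$. In both cases $g$ is $C^1$ and $-g'(v)$ is the time $\hat t(v)$ of the contact. For an arc, $g$ is a Legendre transform, and we use that $\ell'$ is strictly increasing on each piece. We call these countably many curves the \emph{singular families}.

If a line of a singular family passes through a collision $(r,w)$ with $r\neq\hat t(v)$, then $-\ell(r)-vr=g(v)$. Along the family we therefore have
\begin{equation}\label{e:family}
\frac{dv}{dr}=\frac{w}{\hat t(v)-r}.
\end{equation}

\begin{lem}\label{l:sing}
For $n>0$, the set $S_n$ is covered by countably many $C^1$ curves with slopes in $(0,\infty)$.
\end{lem}

\begin{proof}
For $n=1$ this follows from \eqref{e:family} and $dw=dv+\kappa\,dr$. By \eqref{e:slope}, such slopes are preserved under $F^{-1}$.
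\end{proof}

We call $x$ \emph{regular} if it lies in no $S_n$, $n\in\bZ$. Almost every $x$ is regular. Let $\cO$ be the space of two-sided orbits without singular contacts. We identify it modulo null sets with the space of states at time $0$, so that $P$ becomes the time shift on $(\cO,\mes)$. Let $\pi(x)\in\cO$ be the orbit having the collision $x$ at the time $t_0\in(0,1)$. The flow preserves area, so by \eqref{e:jacobi} the map $\pi$ locally carries $\mu$ to $\mes$. An orbit of bounded energy has a bounded number of collisions per period. Hence
\begin{equation}\label{e:pi}
\mes(\pi B)\le\mu(B)\le C_R\mes(\pi B)\qquad\text{for } B\subset\{w\le R\}.
\end{equation}

\subsection{Itineraries}
The \emph{label} of $x\in X\setminus S_1$ records three things: the piece containing $r$ (modulo $1$), the number of break times during the flight, and whether the flight is a crossing. Labels are locally constant. Let $\fF^+$ be the $\sigma$-algebra generated by the labels of $x_k$, $k\ge0$. Let $\fF^-$ be generated by the labels of $x_k$, $k<0$.

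\begin{lem}\label{l:gen}
The measure $\mu$ is $\sigma$-finite on $\fF^\pm$. A regular point is determined by the labels of all its iterates. Consequently $F^{\pm n}\fF^\pm$ increases to the full $\sigma$-algebra as $n\to\infty$.
\end{lem}

\begin{proof}
Let $E_n\in\fF^+$ be the set where the first $n$ flights contain at least two break times in total. By Lemma~\ref{l:apriori}, $w$ is bounded on $E_n$ and the sets $E_n$ exhaust $X$ modulo a null set. The case of $\fF^-$ is the same.

Now take two regular points with the same labels. Let $Y,\tilde Y$ be their unfolded orbits and let $\phi=Y-\tilde Y$. The functions $\nu,\tilde\nu$ agree at all break times. So by \eqref{e:newton}, $\phi$ is $C^1$ and $\phi''=2(\nu-\tilde\nu)\kappa$. Since $\nu$ is a nondecreasing function of $Y$, we have $\phi\phi''\ge0$. Hence $\phi^2$ is convex. It is bounded on $\fB$, so it is constant. Then $\phi''=0$, so $\nu=\tilde\nu$ almost everywhere and the two orbits have the same collision times. At these times $\phi=0$. Thus $\phi\equiv0$.
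\end{proof}

\subsection{Singular states}
The \emph{state} of a singular contact is the pair $(t,w)$ formed by its time and by the incoming relative speed $w=|h'(t-)|$. It belongs to
\[
\Sigma=(\fB\times[0,\infty))\cup(\bR\times\{0\}).
\]
We consider $\Sigma$ modulo integer shifts of time, and denote by $|\cdot|$ the length measure on it. Let $\Sigma^\circ$ be the set of $\sigma\in\Sigma\setminus(\fB\times\{0\})$ such that the ray arriving at $\sigma$, traced backwards, first meets $\partial\cD$ at a regular collision $y(\sigma)$ at which $\kappa>0$.

\begin{lem}\label{l:ansatz}
The set $\Sigma^\circ$ is open and has full length in $\Sigma$. The map $\sigma\mapsto y(\sigma)$ is continuous on it.
\end{lem}

\begin{proof}
By strict convexity, the backward ray stays off the arc at which it arrives throughout the corresponding piece. So openness and continuity follow from the implicit function theorem.

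The rays in question belong to singular families. The velocity $v$ is a locally bi-Lipschitz parameter on the vertical part of $\Sigma$, and also on the horizontal part wherever $\kappa>0$. It therefore suffices to consider almost every $v$ in one family $u=g(v)$.

If $v\ne0$, the backward ray has a first contact. If this contact is singular, then $g(v)=\tilde g(v)$ for another family $\tilde g$. Moreover $g'(v)\ne\tilde g'(v)$, because the two contacts occur at different times. This happens for countably many $v$ only. If the contact is regular, then by \eqref{e:family} its time is locally a $C^1$ function of $v$ with nonzero derivative. So $\kappa>0$ at this contact for almost every $v$.
\end{proof}

Let $V\subset\Sigma$, with times taken in $(0,1]$, and let $V^\eps$ be its $\eps$-neighbourhood in $\Sigma$. Let $\Pi(V,\eps)\subset\cO$ be the set of orbits such that
\begin{equation}\label{e:near}
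h(t)\le\eps\quad\text{and}\quad\bigl||h'(t-)|-w\bigr|\le\eps\qquad\text{for some }(t,w)\in V .
\end{equation}

\begin{lem}\label{l:flux}
For small $\eps$ we have $\mes\Pi(V,\eps)\le C\eps|V^\eps|$.
\end{lem}

\begin{proof}
At each time, $(h,h')$ are area preserving coordinates on the space of states. This settles the vertical part of $V$.

Now suppose \eqref{e:near} holds with $w=0$. Within a piece and away from the fixed wall, the function $|h'|$ is Lipschitz, also across collisions. So $h\le C\eps$ and $|h'|\le C\eps$ on a time interval of length $\eps$ adjacent to $t$, and this interval lies in $V^\eps$. At each time these inequalities define a set of area at most $C\eps^2$. By Fubini's theorem, the measure of such orbits is at most $C\eps^2|V^\eps|/\eps$.
\end{proof}

\section{Size of leaves}\label{s:size}

Fix closed rectangles $U=J\times[w_-,w_+]$ and $U'=J'\times[w'_-,w'_+]$ contained in $X\cap\{\kappa>0\}$, with $U\subset\intr U'$. We regard $J'$ as a subinterval of $(0,1)$. On $U'$ we have $\tau_0\ge c$. So by \eqref{e:sn}, stable leaves have slopes in $[c,C]$ there, and unstable leaves have slopes in $[-C,-c]$. By Lemma~\ref{l:apriori}(c),
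\[
T_N:=\inf\{t_N-t_0:\ x\in U'\setminus S_N\}\to\infty\qquad\text{as }N\to\infty .
\]

Let $x\in U$ be regular and let $\delta$ be small. Denote by $\gamma_n(x,\delta)\subset U'$ the part of the leaf of order $n$ through $x$ on which $|r-r(x)|\le\delta$.

\begin{mydef}
We say that $x$ is \emph{$\delta$-cut at $k\ge1$} if the closure of $\bigcup_{n\ge k}\gamma_n(x,\delta)$ meets $S_k\setminus S_{k-1}$. Let $Z^+_{\delta,N}$ be the set of regular $x\in U$ that are $\delta$-cut at some $k>N$, and put $Z^+_\delta=Z^+_{\delta,0}$. The mirror images of these sets are $Z^-_{\delta,N}$ and $Z^-_\delta$.\footnote{The set of pairs $(x,y)$ with $x\in U\setminus S_n$ and $y\in\gamma_n(x,\delta)$ is $\sigma$-compact. So the sets defined in terms of these arcs are Lebesgue measurable.}
\end{mydef}

A stable leaf of order $n$ can end inside $X$ only at a point of $S_n$. So if $x\notin Z^+_\delta$, every $\gamma_n(x,\delta)$, $n>0$, is a graph over the whole interval $|r-r(x)|\le\delta$. Moreover, for every $k$ the arcs with $n\ge k$ lie in a common compact subset of $X\setminus S_k$.

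\begin{prp}\label{p:size}
We have $\mu(Z^\pm_\delta)\le C\delta$. Moreover,
\[
\eta_N:=\limsup_{\delta\to0}\ \delta^{-1}\mu(Z^+_{\delta,N}\cup Z^-_{\delta,N})\to0\qquad\text{as }N\to\infty .
\]
\end{prp}

The proof uses a clock that counts the periods in which the orbit feels a definite curvature. Call $i\in\bZ$ \emph{active} for an orbit if the orbit has a collision at a time in $J+i$. For regular $x\in U$ the integer $0$ is active for $\pi(x)$. Let $m_x(t)$ be the number of active integers $i\ge0$ of $\pi(x)$ with $i+1<t$.

\begin{lem}\label{l:clock}
There is $\lambda<1$ such that the following holds for regular $x\in U$ and small $\delta$.
\begin{enumerate}
\item Along the orbit of $x$ we have $|I(t)|\le C(1+m_x(t))$ for $t\ge t_0$.
\item Let $n>0$, let $y\in\gamma_n(x,\delta)$, and let $j_y$ be the Jacobi field of a unit tangent vector to the leaf at $y$. Then $\|j_y\|(t)\le C\lambda^{m_x(t)}$ for $t_0(y)\le t\le t_n$.
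\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose $|I|$ exceeds a large constant somewhere in $[i,i+1]$. Then all flights in this period are shorter than $|J|$, so $i$ is active. Now apply Lemma~\ref{l:apriori}(a), starting from the last inactive period before $t$, or from $t_0$ if there is none.

(b) The function $\|j_y\|$ is nonincreasing on $[t_0(y),t_n]$, so it is bounded by $C$. By \eqref{e:slope} we get $\int\kappa_k|dr_k|\le C\delta$ along $\gamma_n(x,\delta)$ for every $k\le n$. Since $\kappa\ge c$ on $J'$, it follows that $t_k(x)\in J+i$ implies $t_k(y)\in J'+i$.

Let $i\ge1$ be active for $\pi(x)$, with $i+1\le t_n$. We claim that $q(J'+i)\ge c$ along the orbit of $y$. This orbit has a collision in $J'+i$. If its velocity $w$ is below a large constant, its atom alone has mass at least $c$. Otherwise all flights of this period satisfy $\tau_l\le C/w_l\le|J'|/2$, and then
\[
q(J'+i)\ge c\sum_{t_l\in J'+i}\tau_l\ge c|J'|/2 .
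\]
Write $J'+i=[t',t'']$. By \eqref{e:q},
\[
|j_y'(t'-)|\ge|j_y'(t''+)|+c|j_y(t'')|,\qquad |j_y(t')|\ge|j_y(t'')|+|J'|\,|j_y'(t''+)| .
\]
Hence $\|j_y\|(i)\ge(1+c)\|j_y\|(i+1)$, which proves (b).
\end{proof}

\begin{lem}\label{l:count}
Let $\Pi\subset\cO$ and $m\ge0$. Consider the points $x\in U$ for which there is $i\ge0$ such that $P^i\pi(x)\in\Pi$ and exactly $m$ integers in $[0,i)$ are active for $\pi(x)$. They form a set of measure at most $C\mes\Pi$.
\end{lem}

\begin{proof}
Let $A_i$ be the set of orbits $\pi(x)$ for which a given $i$ has these properties. If $m=0$, only $i=0$ is possible. If $m>0$, then for an orbit in $P^iA_i$ the number $-i$ is its $m$-th active integer below $0$. So the sets $P^iA_i$ are disjoint subsets of $\Pi$, and $\sum_i\mes A_i\le\mes\Pi$. Now use \eqref{e:pi}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:size}]
We treat the sign $+$. Let $x$ be $\delta$-cut at $k$. Then there are points $y^l\in\gamma_{n_l}(x,\delta)$, with $n_l\ge k$, converging to some $y^*\in S_k\setminus S_{k-1}$. Let $\sigma^*=(t^*,w^*)$ be the state of the $k$-th contact of $y^*$, and put $m=m_x(t^*)$.

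Take $t$ slightly smaller than $t^*$. For large $l$ we have $t<t_k(y^l)\le t_{n_l}$. Moreover, $(Y,Y')(t)$ for the orbit of $y^l$ converges to $(Y,Y')(t)$ for the orbit of $y^*$. The difference of the unfolded orbits of $y^l$ and $x$ is the integral of $j_y$ over the arc joining these points. Suppose that
\begin{equation}\label{e:eps}
\int\|j_y\|(t)\,|dy|\le\eps
\end{equation}
on these arcs, for all such $t$ and all large $l$. Let $l\to\infty$ and then $t\uparrow t^*$. We find that the values of $(Y,Y')(t^*-)$ for $x$ and for $y^*$ differ by at most $\eps$. So the orbit of $x$ satisfies the inequalities \eqref{e:near} at $\sigma^*$.

By Lemma~\ref{l:clock}, \eqref{e:eps} holds with $\eps=C\delta\lambda^m$, and $w^*\le C(1+m)$. If $t^*\in(i,i+1]$, then exactly $m$ integers in $[0,i)$ are active. So Lemmas~\ref{l:flux} and~\ref{l:count} show that the points $x$ with a given value of $m$ have measure at most
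\begin{equation}\label{e:m}
C\delta\lambda^m(1+m).
\end{equation}
Summing over $m$ proves the first assertion.

For the second, fix $M$ and $\eta>0$. By Lemma~\ref{l:ansatz} there is an open set $\Sigma'\subset\Sigma$, with compact closure in $\Sigma^\circ$, such that the compact set
\[
V=\{(t,w)\in\Sigma:\ w\le C(1+M)\}\setminus\Sigma'
\]
has length at most $\eta$. We divide the points that are $\delta$-cut at some $k>N$ into three classes.

The points with $m>M$ have measure at most $C\delta\sum_{m>M}(1+m)\lambda^m$, by \eqref{e:m}.

The points with $m\le M$ and $\sigma^*\in V$ have measure at most $C(M+1)\delta\,|V^{C\delta}|$. Here $|V^{C\delta}|\to|V|\le\eta$ as $\delta\to0$.

Finally, let $m\le M$ and $\sigma^*\in\Sigma'$. Then $F^{k-1}y^*=y(\sigma^*)$ lies in a compact subset of $X\cap\{\kappa>0\}$ that depends only on $\Sigma'$. On the $F^{k-1}$-images of our arcs we have $\int(\kappa|dr|+|dw|)\le C\delta$. So for small $\delta$ and large $l$ these images stay close to $y(\sigma^*)$. On them $2\kappa/w\ge c'$ and $t_{k-1}<t^*-c'$, where primed constants depend on $\Sigma'$ and $M$ only. For $t$ near $t^*$ we obtain from \eqref{e:q}
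\[
\|j_y\|(t)\le|j_y(t_{k-1})|+|j'_y(t_{k-1}+)|\le C'|j_y'(t_{k-1}-)|\le C'\,\frac{|j_y(t_0)|}{t_{k-1}-t_0}\le\frac{C'}{T_N}.
\]
Thus \eqref{e:eps} holds with $\eps=C'\delta/T_N$, and this class has measure at most $C'\delta/T_N$.

Divide by $\delta$ and let, in this order, $\delta\to0$, $N\to\infty$, $\eta\to0$ and $M\to\infty$.
\end{proof}

\section{Distortion estimates}\label{s:dist}

\subsection{Distortion along leaves}

\begin{lem}\label{l:typical}
For almost every $x\in U$ and all large $k$,
\[
k^{-1}\le w_k\le Ck,\qquad k^{-4}\le\tau_k\le k^2,\qquad m_x(t_k)\ge k^{1/7}.
\]
\end{lem}

\begin{proof}
The bound $w_k\le Ck$ follows from Lemma~\ref{l:apriori}(a). By Lemma~\ref{l:apriori}(b), $\tau>k^2$ forces $|w-\ell'(r)|\le Ck^{-2}$. Similarly, $\tau<k^{-4}$ and $w\le Ck$ force $r$ to be within $k^{-4}$ of $\fB$. These two sets and $\{w<1/k\}$ have measure $O(k^{-2})$. The first two claims follow from the invariance of $\mu$ and the Borel--Cantelli lemma.

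Let $\Pi_g$ be the set of orbits for which $0$ is active and $1,\dots,g$ are not. The sets $P\Pi_g,\dots,P^g\Pi_g$ are disjoint. They consist of orbits for which $0$ is inactive, and such orbits have bounded $|I(0)|$. So $\mes\Pi_g\le C/g$. Apply Lemma~\ref{l:count} with $g=m^2$, and then the Borel--Cantelli lemma. For almost every $x$ and all large $m$, the $m$-th active integer is followed by fewer than $m^2$ consecutive inactive ones. Hence $t\le Cm_x(t)^3$ for large $t$. The last claim now follows from Lemma~\ref{l:apriori}(c).
\end{proof}

\begin{lem}\label{l:dist}
Let $\delta$ be small. For almost every $x\in U\setminus Z^+_\delta$,
\[
D^+_\delta(x):=\sup_{n>0}\ \sup_{y,y'\in\gamma_n(x,\delta)}\frac{|\nabla\xi_n(y)|}{|\nabla\xi_n(y')|}<\infty .
\]
\end{lem}

\begin{proof}
Let $j=j_y$, so that $j(t_n)=0$. Let $\hat\jmath$ be the Jacobi field of a unit normal to the leaf at $y$. The Wronskian of $j$ and $\hat\jmath$ has absolute value $w_0$ at $t_0$ and $|j'(t_n)\hat\jmath(t_n)|$ at $t_n$. By \eqref{e:jacobi}, $|\nabla\xi_n|=|\hat\jmath(t_n)|/w_n=w_0/(w_n|j'(t_n)|)$. Since $c\le|j(t_0)|\le C$, up to a factor in $[c,C]$ we have
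\begin{equation}\label{e:grad}
|\nabla\xi_n|\asymp\frac{|j(t_0)|}{w_n|j'(t_n)|}=\frac{\tau_{n-1}}{w_n}\prod_{k=0}^{n-2}(1+\tau_k\rho_{k+1}).
\end{equation}
Here the numbers $\rho_k=|j'(t_k-)/j(t_k)|$ satisfy
\begin{equation}\label{e:rho}
\rho_n=\infty,\qquad \rho_k=\frac{2\kappa_k}{w_k}+\frac1{\tau_k+1/\rho_{k+1}} .
\end{equation}

Let $x$ be as in Lemma~\ref{l:typical}, and write $\osc$ for the oscillation over $\gamma_n(x,\delta)$. Put $\eps_k=\lambda^{k^{1/7}}$ and take $k_0=k_0(x)$ large. For $k_0\le k\le n$, Lemma~\ref{l:clock}(b) shows that
\[
\int(w_k|dr_k|+|dw_k|)\le C\eps_k
\]
along the arc. Hence $\osc w_k\le C\eps_k$, so $w_k\ge1/2k$ on the arc, and therefore $\osc t_k\le Ck\eps_k$. It follows that $k^{-4}/2\le\tau_k\le2k^2$ on the arc for $k_0\le k<n$. Since $\kappa$ is H\"older, each of the quantities
\[
\osc\log w_k,\qquad \osc(\kappa_k/w_k),\qquad \osc\tau_k,\qquad\osc\log\tau_k
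\]
is at most $Ck^A\eps_k^\alpha$ in its range of indices, with an absolute constant $A$.

The function $(\tau+1/\rho)^{-1}$ is $1$-Lipschitz in $\rho$, and its $\tau$-derivative is at most $\tau^{-2}$ in absolute value. So \eqref{e:rho} gives
\[
\osc\rho_k\le C\sum_{l\ge k}l^{A+8}\eps_l^\alpha\qquad(k_0\le k<n).
\]
Moreover,
\[
\osc\log(1+\tau_k\rho_{k+1})\le\osc\log\tau_k+2k^2\osc\rho_{k+1}.
\]
Since $\eps_k$ decays faster than any power of $k$, these bounds are summable over $k\ge k_0$, uniformly in $n$.

The arcs with $n>k_0$ lie in one compact subset of $X\setminus S_{k_0+1}$, because $x\notin Z_\delta^+$. On this set the factors of \eqref{e:grad} with $k<k_0$ are bounded above and below, since $\rho_k\le2\kappa_k/w_k+1/\tau_k$. Finally, each of the finitely many arcs with $n\le k_0$ is compact in $X\setminus S_n$.
\end{proof}

\subsection{A product inequality}
Let $G^\pm_\delta$ be the set of regular $x\in U\setminus Z^\pm_\delta$ with $D^\pm_\delta(x)<\infty$, where $D^-_\delta$ is the mirror image of $D^+_\delta$. We call two sets $E^+\subset G^+_\delta$ and $E^-\subset G^-_{\delta'}$ \emph{linked} if, for all large $n$,
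\[
\gamma_n(x,\delta)\cap\gamma_{-n}(y,\delta')\ne\emptyset\qquad\text{for all }x\in E^+,\ y\in E^- .
\]
The next lemma is the only form of absolute continuity that we need.

\begin{lem}\label{l:product}
Let $E^\pm$ be linked, with $D^+_\delta\le M$ on $E^+$ and $D^-_{\delta'}\le M$ on $E^-$. Then for all $B^\pm\in\fF^\pm$,
\begin{equation}\label{e:product}
\mu(B^+\cap B^-\cap U')\ge cM^{-2}\,\mu(B^+\cap E^+)\,\mu(B^-\cap E^-).
\end{equation}
\end{lem}

\begin{proof}
By the monotone class theorem, we may assume that $B^\pm$ depend on finitely many labels. For large $n$ we can then regard $B^\pm$ as a subset of $X\setminus S_{\pm n}$ that is a union of leaves of order $\pm n$. On $U'$ the measure $\mu$ is comparable to Lebesgue measure. Write $f_\pm=1/|\nabla\xi_{\pm n}|$ and put
\[
H^\pm(a)=\int_{B^\pm\cap E^\pm\cap\{\xi_{\pm n}=a\}}f_\pm(y)\,|dy|,\qquad
H(a,b)=\sum_{\substack{y\in B^+\cap B^-\cap U'\\ \xi_n(y)=a,\ \xi_{-n}(y)=b}}f_+(y)f_-(y).
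\]
The coarea formula gives $\int H^\pm=\Leb(B^\pm\cap E^\pm)$. The Jacobian of $(\xi_n,\xi_{-n})$ is at most $1/(f_+f_-)$ in absolute value, so the area formula gives $\iint H\le\Leb(B^+\cap B^-\cap U')$. It thus suffices to prove
\begin{equation}\label{e:pointwise}
H^+(a)H^-(b)\le CM^2H(a,b).
\end{equation}

Each level set consists of countably many leaves. Take a leaf $L^+\subset\{\xi_n=a\}$ meeting $B^+\cap E^+$ and a leaf $L^-\subset\{\xi_{-n}=b\}$ meeting $B^-\cap E^-$. One is increasing and the other is decreasing, so they have at most one common point. Since $E^\pm$ are linked, there is such a point $y$. It lies in $B^+\cap B^-\cap U'$. It also lies on $\gamma_n(x,\delta)$ for every $x\in L^+\cap E^+$, and likewise for $L^-$. Therefore $f_\pm\le Mf_\pm(y)$ on $L^\pm\cap E^\pm$.

A monotone curve has length at most $C$ in $U'$. So the pair $(L^+,L^-)$ contributes at most $CM^2f_+(y)f_-(y)$ to $H^+(a)H^-(b)$. Different pairs give different points $y$, and \eqref{e:pointwise} follows.
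\end{proof}

We call a set \emph{bisaturated} if it coincides modulo null sets both with a set of $\fF^+$ and with a set of $\fF^-$.

\begin{cor}[Hopf argument]\label{c:hopf}
Let $A$ be bisaturated, and let $E^\pm$ be linked sets of positive measure. Then $\one_A$ is almost everywhere equal to one constant on $E^+\cup E^-$.
\end{cor}

\begin{proof}
Apply \eqref{e:product} to the pairs $(A,A^c)$ and $(A^c,A)$, on the parts of $E^\pm$ where the distortion is at most $M$. Letting $M\to\infty$, we get
\[
\mu(E^+\cap A)\,\mu(E^-\setminus A)=\mu(E^+\setminus A)\,\mu(E^-\cap A)=0 .\qedhere
\]
\end{proof}

\section{Local ergodicity}\label{s:local}

\subsection{Sets of finite perimeter}
A set $A$ has \emph{finite perimeter} in an open set $O\subset\bR^2$ if the distributional gradient of $\one_A$ in $O$ is a finite measure. We then write $\nabla\one_A=\bn\,\fp$, where $\fp\ge0$ and $|\bn|=1$. We use three standard facts.
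\begin{enumerate}[label=(P\arabic*)]
\item If $e\in\bR^2$ and $O'$ is open and relatively compact in $O$, then the total variation of $e\cdot\nabla\one_A$ in $O'$ is at most
\[
\liminf_{\delta\to0+}\ \delta^{-1}\int_{O'}|\one_A(x+\delta e)-\one_A(x)|\,dx .
\]
\item If $\fp=0$ and $O$ is connected, then $A$ is \emph{trivial} in $O$, that is, null or conull in $O$.
\item If $\Gamma\subset O$ is a $C^1$ curve, then $\bn$ is normal to $\Gamma$ at $\fp$-almost every point of $\Gamma$.
\end{enumerate}
The first two follow by testing against smooth functions. For the third see \cite[Theorem 3.77]{AFP}.

\begin{lem}\label{l:criterion}
Let $A$ have finite perimeter in a connected open set $O$, and let $c_0>0$. Suppose that for each sign $\pm$ and all large $N$ we are given:
\begin{itemize}
\item a Borel set $R_N^\pm\subset O$, covered by countably many $C^1$ curves with slopes in $\pm(0,\infty)$;
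\item a Borel function $s_N^\pm$ on $O\setminus R_N^\pm$ with $\pm s_N^\pm\ge c_0$.
\end{itemize}
If $\int_{O\setminus R^\pm_N}|\bn\cdot(1,s^\pm_N)|\,d\fp\to0$ as $N\to\infty$ for both signs, then $A$ is trivial in $O$.
\end{lem}

\begin{proof}
Let $Q^\pm$ be the set where $\pm\bn_1\bn_2\ge0$. By (P3), $\fp(Q^\pm\cap R_N^\pm)=0$. On $Q^\pm\setminus R_N^\pm$ we have $|\bn\cdot(1,s_N^\pm)|\ge\min(1,c_0)$. Hence $\fp(Q^+)=\fp(Q^-)=0$, so $\fp=0$.
\end{proof}

\subsection{Bisaturated sets}
A \emph{strip} is a set $J_0\times(0,\infty)$, where $J_0$ is a connected component of $\{r\in\bT\setminus\fB:\kappa(r)>0\}$. The strips cover $X$ up to a null set.

\begin{prp}\label{p:local}
Every bisaturated set is a union of strips, modulo a null set.
\end{prp}

\begin{proof}
Let $A$ be bisaturated. The rectangle $U$ is an arbitrary closed rectangle in a strip, so it suffices to show that $A$ is trivial in $O=\intr U$.

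\emph{Step 1: translations.} Let $V\subset O$ be compact, let $e=(1,s)$ with $|s|\le C$, and let $0<\zeta\le C$. Suppose that there is a neighbourhood of $V$ in which all stable leaves of sufficiently large order have slopes within $\zeta$ of $s$. We claim that there is a constant $L$, independent of $V$, $s$ and $\zeta$, such that for small $\delta$
\begin{equation}\label{e:shift}
\int_V|\one_A(x+\delta e)-\one_A(x)|\,dx\le\Leb(V\cap Z^+_{L\delta})+\Leb\bigl((V+\delta e)\cap Z^-_{L\zeta\delta}\bigr).
\end{equation}

Divide the plane into squares $Q$ of side much smaller than $\zeta\delta$, and put
\[
E^+=Q\cap V\cap G^+_{L\delta},\qquad E^-=((Q\cap V)+\delta e)\cap G^-_{L\zeta\delta}.
\]
Take $x\in E^+$, $y\in E^-$ and $n$ large. Over the point $r(y)$, the graph $\gamma_n(x,L\delta)$ has height within $2\zeta\delta$ of $w(y)$. This graph is increasing, and $\gamma_{-n}(y,L\zeta\delta)$ has slope at most $-c$. So, if $L$ is large, the two graphs cross at a point with $|r-r(y)|\le2\zeta\delta/c$. Thus $E^+$ and $E^-$ are linked. By Corollary~\ref{c:hopf}, $\one_A(x)=\one_A(x+\delta e)$ for almost every $x\in E^+\cap(E^--\delta e)$. Summing over $Q$ and using Lemma~\ref{l:dist}, we obtain \eqref{e:shift}.

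\emph{Step 2: the perimeter is finite.} Apply \eqref{e:shift} with $\zeta=C$, once with $s=0$ and once with $s=1$. By Proposition~\ref{p:size}, the right side is at most $C\delta$, uniformly in $V$. By (P1), $A$ has finite perimeter in $O$.

\emph{Step 3: the direction of the boundary.} Fix a large $N$. Take finitely many disjoint closed squares $V_i\subset O\setminus S_N$. Choose them so small that, near $V_i$, the continuous function $s_N$ is within $1/T_N$ of a constant $\bar s_i$. By \eqref{e:sn}, Step 1 applies to $V_i$ with $e_i=(1,\bar s_i)$ and $\zeta=C/T_N$.

For small $\delta$ the sets $V_i+\delta e_i$ are disjoint. Also $V_i\cap Z^+_{L\delta}\subset Z^+_{L\delta,N}$, because $V_i$ is at positive distance from $S_N$. Summing \eqref{e:shift} over $i$, and using (P1) and Proposition~\ref{p:size}, we get
\[
\sum_i\int_{\intr V_i}|\bn\cdot e_i|\,d\fp\le C\eta_N+C/T_N .
\]
Replacing $\bar s_i$ by $s_N$ changes the left side by at most $\fp(O)/T_N$.

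We may obtain the $V_i$ by slightly shrinking the squares of a fine grid whose lines are $\fp$-null. In this way their interiors cover $O\setminus S_N$ up to a set of arbitrarily small $\fp$-measure. Hence
\[
\int_{O\setminus S_N}|\bn\cdot(1,s_N)|\,d\fp\le C\eta_N+\frac{C+\fp(O)}{T_N}\longrightarrow0\qquad(N\to\infty).
\]
The mirror statement holds for the unstable leaves. By Lemmas~\ref{l:sing} and~\ref{l:criterion}, $A$ is trivial in $O$.
\end{proof}

\section{Dynamics for large energies}\label{s:rec}

\subsection{The limit map}
Let $0=\beta_0<\dots<\beta_d=1$ be the break times in $[0,1]$. Put
\[
a_i=\int_{\beta_{i-1}}^{\beta_i}\ell^{-2}\,dt,\qquad b_i=\ell(\beta_i)\,[\ell'(\beta_i+)-\ell'(\beta_i-)],\qquad a=(a_1,\dots,a_d).
\]
Let $\bH$ be the closure of the subgroup $\{Ia \bmod 1: I\in\bR\}$ of $\bT^d$. For $\omega\in\bH$, let $G_\omega$ be the composition, for $i=1,\dots,d$ in this order, of the area preserving maps of $\bT\times\bR$
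\[
(\theta,I)\mapsto\bigl(\bar\theta,\ I-b_i\psi(\bar\theta)\bigr),\qquad\bar\theta=\theta+\omega_i+a_iI .
\]
We shall see that $G_0$ approximates $P$ at large energy.

Let $\Omega=\bT\times\bH$, with its Haar probability measure. Let $G:\Omega\to\Omega$ be the composition of the maps
\[
(\theta,\omega)\mapsto\bigl(\bar\theta,\ \omega-b_i\psi(\bar\theta)a\bigr),\qquad \bar\theta=\theta+\omega_i .
\]
Each of them is a composition of two shears, so $G$ is invertible and preserves the measure. The map $\Phi_\omega(\theta,I)=(\theta,\omega+Ia)$ satisfies $\Phi_\omega G_\omega=G\Phi_\omega$. The increment of $I$ under $G_\omega^n$ has the form $u_n\circ\Phi_\omega$, where $u_n$ is the $n$-th Birkhoff sum of a bounded function $u_1$ on $\Omega$. Since $\psi$ has mean zero, so does $u_1$. Each $u_n$ is continuous outside a closed null set.

\begin{lem}\label{l:drift}
$n^{-1}\int_\Omega|u_n|\to0$ as $n\to\infty$.
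\end{lem}

\begin{proof}
The derivative of $G_\omega$ is constant. It transports $(\dot\theta,\dot I)$ by the equation $\dot\theta'=\dot I/\ell^2$ on each piece, with $\dot I$ constant there, and it changes $\dot I$ by $-b_i\dot\theta$ at $\beta_i$. The function $j=\ell\dot\theta$ has $j'=\ell'\dot\theta+\dot I/\ell$, which is continuous at the break times by the definition of $b_i$. On each piece,
\[
j''=(\kappa/\ell)\,j .
\]
Use $(j,j')$ at time $0+$ as linear coordinates. In these coordinates the derivative of $G_\omega$ has positive entries and determinant $1$. So it has eigenvalues $\Lambda^{\pm1}$ with $\Lambda>1$. The contracting eigenvector has $jj'<0$, and the expanding one has $jj'>0$. A line on which $\dot\theta=0$ at a later break time has $jj'<0$. A line on which $\dot\theta=0$ at an earlier break time has $jj'>0$.

By Birkhoff's theorem, $u_n/n$ converges almost everywhere and in $L^1$ to a function $\bar u$, which agrees almost everywhere with the backward average. For almost every $\omega$, these almost everywhere statements hold at $\Phi_\omega(\theta,I)$ for almost every $(\theta,I)$. Fix such an $\omega$. Let $A$ be a superlevel set of $\bar u\circ\Phi_\omega$, and let $O=(0,1)\times(-R,R)$.

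Let $R_N\subset O$ be the relatively closed set of points for which $\bar\theta=0$ at one of the next $N$ break times. Let $e$ be the contracting eigenvector. Follow the segment from $x\in O$ to $x+\delta e$ until it first meets $\bar\theta=0$. At the $k$-th break time it has length at most $C\delta\Lambda^{-k/d}$.

If the segment never meets $\bar\theta=0$, its ends have the same forward average. If it first does so at the $k$-th break time, then at that time $x$ is within $C\delta\Lambda^{-k/d}$ of $\bar\theta=0$ and has $|I|\le R+Ck$. The set of such $x$ has area at most $C(R+k)\delta\Lambda^{-k/d}$. On a compact subset of $O\setminus R_N$, only $k>N$ can occur when $\delta$ is small. By (P1), the total variation of $e\cdot\nabla\one_A$ in $O\setminus R_N$ is at most
\[
C\sum_{k>N}(R+k)\Lambda^{-k/d}.
\]
The same holds for the expanding eigenvector and the earlier break times.

The case $N=0$ shows that $A$ has finite perimeter in $O$. Then Lemma~\ref{l:criterion}, in the coordinates $(j,-j')$, shows that $A$ is trivial in $O$. Hence $\bar u\circ\Phi_\omega$ is almost everywhere constant, for almost every $\omega$. So $\bar u$ is invariant under a dense set of translations of $\Omega$. It is therefore constant, and equal to $\int u_1=0$.
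\end{proof}

\subsection{Recurrence}
We describe states at time $0+$ by $(\theta,I)$ with $I\ge0$. Let $\hat u_n(\theta,I)$ be the increment of $I$ under $P^n$. By Lemma~\ref{l:apriori}(a), $|\hat u_n|\le C_0n$ for some constant $C_0$.

\begin{lem}\label{l:average}
For each fixed $n$,
\[
\lim_{R\to\infty}\frac1R\int_{\bT\times[R,2R]}|\hat u_n|\,d\theta\,dI=\int_\Omega|u_n| .
\]
\end{lem}

\begin{proof}
Consider \eqref{e:aa} in the interior of the $i$-th piece, with a large initial action $I_0$. One full turn of $\theta$ takes time $O(1/I_0)$ and changes $I$ by
\[
-\int\ell^3\kappa\,I^{-1}\psi(\theta)\,d\theta .
\]
During the turn, $\ell^3\kappa/I$ varies by $O(I_0^{-1-\alpha})$. Since $\psi$ has mean zero, the change of $I$ is $O(I_0^{-1-\alpha})$. There are $O(I_0)$ turns, and an incomplete turn contributes $O(1/I_0)$. So $I=I_0+o(1)$ throughout the piece, and $\theta$ increases by $a_iI_0+o(1)$. At $\beta_i$ the action changes by exactly $-b_i\psi(\theta)$.

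Consider the set where the first $nd$ angles $\bar\theta$ of the $G_0$-orbit are at distance at least $\eta$ from $0$. By induction on the number of pieces, $\hat u_n-u_n\circ\Phi_0\to0$ uniformly on this set as $I\to\infty$. By Weyl's theorem, $\Phi_0(\bT\times[R,2R])$ becomes equidistributed in $\Omega$ as $R\to\infty$. So the complementary set has asymptotic density at most $2nd\eta$, and the average of $|u_n\circ\Phi_0|$ tends to $\int_\Omega|u_n|$. Now let $\eta\to0$.
\end{proof}

\begin{prp}\label{p:rec}
The maps $P$ and $F$ are conservative.
\end{prp}

\begin{proof}
Let $W$ be a wandering set for $P$ on which $I$ is bounded. The sets $P^iW$ are disjoint and each set $\{I\le R\}$ has finite measure. So $I_i:=I\circ P^i\to\infty$ almost everywhere on $W$.

Fix $n$ and take $R$ large. Let $\chi(I)$ be the point of $[R+C_0n,\,2R-C_0n]$ nearest to $I$. Almost everywhere on $W$,
\[
\sum_{i\ge0}\bigl(\chi(I_{i+n})-\chi(I_i)\bigr)=n(R-2C_0n).
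\]
The $i$-th term is at most $|\hat u_n\circ P^i|$, and it vanishes unless $R\le I_i\le2R$. Integrating over $W$ and using disjointness again, we get
\[
n(R-2C_0n)\mes W\le4\int_{\bT\times[R,2R]}|\hat u_n|\,d\theta\,dI .
\]
By Lemma~\ref{l:average}, $\mes W\le4n^{-1}\int_\Omega|u_n|$. By Lemma~\ref{l:drift}, $\mes W=0$. Thus $P$ is conservative.

If $B\subset X$ has positive measure, then almost every orbit in $\pi B$ returns to $\pi B$ under $P$. Such an orbit has two different collisions in $B$. So $B$ is not wandering for $F$.
\end{proof}

\section{Ergodicity}\label{s:erg}

\begin{prp}\label{p:erg}
For every $p\ge1$, the maps $F^p$ and $P^p$ are ergodic.
\end{prp}

\begin{proof}
The map $T=F^p$ is conservative, being a power of a conservative map. Let $A$ be $T$-invariant. We first recall why $A$ is bisaturated (cf.\ \cite{Pa}).

Let $E\in\fF^+$ have finite measure, and let $T_E$ be the first return map of $T$ to $E$. It preserves $\mu|_E$ and the set $A\cap E$. By Lemma~\ref{l:gen}, $A\cap E$ can be approximated arbitrarily well in measure by sets $B\subset E$ with $B\in F^N\fF^+$ for some $N$. The set $T_E^{-N}B$ belongs to $\fF^+$ and approximates $A\cap E$ equally well. Since such sets $E$ exhaust $X$, we have $A\in\fF^+$ modulo null sets. In the same way $A\in\fF^-$.

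By Proposition~\ref{p:local}, $A$ is a union of strips, and so is the $T$-invariant set $FA$. At large energy flights are short, so every strip meets its own image in positive measure. Hence $A\subset FA$. Then $A\subset FA\subset\dots\subset F^pA=A$, so $A$ is $F$-invariant. Any two strips are both visited by every orbit of sufficiently large energy. Therefore $A$ is null or conull.

The maps $F$ and $P$ are cross-sections of the same flow, so $P$ is ergodic too. Finally, after rescaling time, $P^p$ is the period map of the wall $t\mapsto\ell(pt)$. This wall is again weakly dispersing, so $P^p$ is ergodic.
\end{proof}

The next lemma is a version of the argument of \cite{CL,MN}, adapted to the product inequality.

\begin{lem}\label{l:K}
Let $T$ be a conservative invertible map preserving a $\sigma$-finite measure $\mu$, with all positive powers ergodic. Let $\fA^\pm$ be $\sigma$-algebras such that $T^{-1}\fA^+\subset\fA^+$, the measure $\mu$ is $\sigma$-finite on $\fA^-$, and $T^{-n}\fA^-$ increases to the full $\sigma$-algebra. Put $\fT=\bigcap_{n\geq0}T^{-n}\fA^+$. Suppose that there are $c>0$ and a set $E$ with $0<\mu(E)<\infty$ such that
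\begin{equation}\label{e:K}
\mu(B^+\cap B^-)\ge c\,\mu(B^+\cap E)\,\mu(B^-\cap E)\qquad\text{for all }B^+\in\fT,\ B^-\in\fA^- .
\end{equation}
Then $\fT$ is trivial.
\end{lem}

\begin{proof}
Choose $c'>0$ so that $E'=\{\mathbb E[\one_E\mid\fA^-]>c'\}$ has positive measure. Let $A\in\fT$ have positive measure. Since $T\fT=\fT$, we may apply \eqref{e:K} to $B^+=T^nA^c$. For almost every $x$ this gives
\[
\mathbb E[\one_{A^c}\mid T^{-n}\fA^-](x)=\mathbb E[\one_{T^nA^c}\mid\fA^-](T^nx)\ge cc'\,\mu(E\setminus T^nA)\,\one_{E'}(T^nx).
\]
For almost every $x\in A$, the left side tends to $0$ by the martingale theorem, and $T^nx\in E'$ infinitely often. Hence $\liminf_n\mu(E\setminus T^nA)=0$.

Fix $p\ge1$ with $\mu(E\cap T^pE)>0$. For a suitable $n$,
\[
\mu(A\cap T^pA)=\mu(T^nA\cap T^{n+p}A)\ge\mu(E\cap T^pE)-2\mu(E\setminus T^nA)>0 .
\]
So every non-null set in $\fT$ meets its $T^p$-image in positive measure, and $p$ does not depend on the set. For any $A\in\fT$, the set $A\setminus T^pA$ belongs to $\fT$ and is disjoint from its $T^p$-image. It is therefore null. The same applies to $A^c$. Thus $A$ is $T^p$-invariant, and hence trivial.
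\end{proof}

\begin{proof}[Proof of the Main Theorem]
Recurrence and ergodicity are Propositions~\ref{p:rec} and~\ref{p:erg}. We turn to the K-property.

For small $\delta$, the set $G^+_\delta\cap G^-_\delta$ has positive measure, by Proposition~\ref{p:size} and Lemma~\ref{l:dist}. Choose a subset $E$ of positive measure, with diameter much smaller than $\delta$, on which $D^\pm_\delta$ are bounded. By transversality, $E$ is linked with itself. So \eqref{e:product} gives \eqref{e:K} for $T=F$ and $\fA^\pm=\fF^\pm$. By Lemmas~\ref{l:gen} and~\ref{l:K}, $F$ is a K-automorphism.

For $P$, define the $i$-th \emph{symbol} of an orbit to be the list of its collisions in $(i,i+1)$, where for each collision we record its piece and whether the preceding flight is a crossing. Let $\fG^+$ be generated by the symbols with $i\ge0$, and $\fG^-$ by those with $i<0$. A symbol determines the number of collisions in a period, and so it bounds $|I|$. Thus $\mes$ is $\sigma$-finite on $\fG^\pm$. By Lemma~\ref{l:gen}, the symbols determine the orbit.

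If $B^-\in\fG^-$ and $B^+\in P^{-1}\fG^+$, then $\pi^{-1}B^\pm\in\fF^\pm$. By \eqref{e:pi} and \eqref{e:product},
\[
\mes(B^+\cap B^-)\ge c\,\mu\bigl(\pi^{-1}(B^+\cap B^-)\cap U'\bigr)\ge c\mes(B^+\cap\pi E)\mes(B^-\cap\pi E).
\]
So Lemma~\ref{l:K} applies to $P$ and $\fG^\pm$, and $P$ is a K-automorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Since $F$ is conservative and ergodic, almost every orbit visits every set of positive measure infinitely often. This gives (a).

For (b), note that $\{|I(0)|\le R\}$ is contained in a set $B\in\fG^+$ of finite measure, defined by a bound on the number of collisions in $(0,1)$. The spaces $L^2(P^{-n}\fG^+)$ decrease to $\{0\}$, because the tail is trivial and the measure is infinite. The function $\one_B\circ P^n$ lies in the $n$-th of these spaces, and its norm does not depend on $n$. Hence
\[
\int f\cdot(\one_B\circ P^n)\,d\mes\to0
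\]
for all $f\in L^2$, and by approximation for all $f\in L^1$. So $|I(n)|\to\infty$ in probability. Finally, $|v(t)|\ge c|I(\lfloor t\rfloor)|-C$ by Lemma~\ref{l:apriori}(a).
\end{proof}

\section{Open problems}\label{s:open}

(I) Some convexity assumption is necessary. Walls that are not dispersing may have elliptic islands \cite{DD12}. The condition $\ell''\ge0$ is not enough either: if $\ell$ is piecewise linear with all slopes in $u\bZ$, then the distance from $v$ to $2u\bZ$ is conserved. We expect the Main Theorem to hold whenever $\ell''\ge0$ on each piece and $\ell''\not\equiv0$, but we have not proved this. One would have to show that almost every orbit reaches the curved part of the wall, and to find a substitute for Lemma~\ref{l:ansatz}. These questions resemble those for irrational polygons, on which see the recent preprint \cite{OAI}.

(II) Our argument gives no rates, and it does not prove a Growth Lemma for the models excluded in \cite{DD25}. For one jump per period, \cite{DD12} shows that the velocity at large energy is approximated by a Brownian motion. It would be interesting to obtain such a limit theorem for several jumps with rationally independent $a_1,\dots,a_d$. The velocity then performs a deterministic walk in a quasiperiodic environment.

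\end{document}
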